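\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\EL}{\mathrm{EL}}

\title{Minimal subshifts of finite type with nonamenable automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the automorphism group of a minimal multidimensional subshift of finite type need not be amenable. For every finite field $F$ and every $k \geq 1$, we construct a minimal $\Z^3$-subshift of finite type whose automorphism group is exactly $\Z^2 \times \GL_k(F[t,t^{-1}])$. For $k \geq 3$, its quotient by the shifts is an infinite group with property (T). In higher dimensions, the construction shows that every finitely generated linear group of positive characteristic embeds in the automorphism group of a minimal subshift of finite type.
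\end{abstract}

\section{Introduction}

For a finite set $A$, the group $\Z^d$ acts on $A^{\Z^d}$ by the shifts $(\sigma^u x)_p = x_{p+u}$. A \emph{subshift} is a closed invariant subset $X$. It is \emph{of finite type}, or an \emph{SFT}, if it is defined by forbidding finitely many finite patterns. It is \emph{minimal} if it is nonempty and all its orbits are dense, and \emph{free} if no nontrivial shift fixes a point. The shift-commuting homeomorphisms of $X$ form its \emph{automorphism group} $\Aut(X)$.

The standard source of large automorphism groups is the freedom to rewrite patterns. In this way one finds free groups in $\Aut(X)$ for every infinite mixing $\Z$-SFT \cite{BoLiRu88}. Hochman \cite{Ho10} showed that if a $\Z^d$-SFT has positive entropy and dense minimal points, then its automorphism group contains that of a one-dimensional full shift.

A minimal subshift has no such freedom, and its automorphism group acts freely on it. Which groups can occur is a basic problem of the subject, see for example \cite[Question 6.1]{DoDuMaPe16}, and amenability is the first test case. Cyr and Kra \cite{CyKr16} proved that $\Aut(X)$ is amenable when $X$ is a minimal $\Z$-subshift with $e^{o(n^\beta)}$ words of length $n$, for some $\beta < 1/2$. In the other direction, Cortez and Petite \cite{CoPe20} embed every countable residually finite group in the centralizer of a minimal Cantor system. Their construction, applied to the automorphism group of a full shift acting on that shift, gives a minimal $\Z^2$-subshift with nonamenable automorphism group. It imposes a new family of constraints at each of infinitely many scales.

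Here we consider the problem for minimal subshifts of finite type. These have zero entropy \cite{QuTr00}, so Hochman's theorem does not apply. For the best-known example, the minimal Robinson shift, the only automorphisms are the shifts \cite{DoSu15}. Minimal SFTs can simulate all minimal effective subshifts of lower dimension \cite{DuRo21}, but automorphisms of the simulated system need not lift, since they would have to update the simulating computation by a local rule. To our knowledge, it was not known whether a minimal $\Z^d$-SFT can have a nonamenable automorphism group. We show that it can for every $d \geq 3$, and we compute the group.

\begin{theorem}
\label{thm:Three}
For every finite field $F$ and every $k \geq 1$, there is a free minimal $\Z^3$-SFT $X$ with
\[ \Aut(X) \cong \Z^2 \times \GL_k(F[t,t^{-1}]). \]
The shifts correspond to $\Z^2 \times \langle tI \rangle$.
\end{theorem}

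\begin{corollary}
\label{cor:Kazhdan}
For every $d \geq 3$, there is a minimal $\Z^d$-SFT $X$ such that $\Aut(X)$ contains a nonabelian free group, and the quotient of $\Aut(X)$ by the shifts is infinite and has property (T).
\end{corollary}

If the dimension is allowed to grow, we obtain a much larger class of groups.

\begin{theorem}
\label{thm:Linear}
Let $\Gamma$ be a finitely generated linear group over a field of positive characteristic. Then for some $d$, there is a free minimal $\Z^d$-SFT $X$ such that $\Gamma$ embeds in $\Aut(X)$.
\end{theorem}

The construction starts from a variant of Robinson's tiles \cite{Ro71}, which assigns a level to each row and column of the plane. A line of level $n$ stores, in the remaining directions, a matrix of power series truncated at order $n$. The matrix is stored in dual form, as in the algebraic subshifts of Ledrappier \cite{Le78} and Kitchens and Schmidt \cite{KiSc89}. In this form, both truncation and multiplication by a polynomial are local operations. Moving in the plane multiplies the matrix on the right, which gives minimality, while the automorphisms multiply it on the left. This use of left and right translations is classical for compact group extensions, and also appears in \cite{CoPe20}. The main work is to show that the local rules admit nothing outside the minimal set, even though the data on lines of infinite level is unconstrained.

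Our method needs two dimensions for the tiles and one for the data. It does not decide whether a minimal $\Z$-subshift can have a nonamenable automorphism group, and it leaves the following case open.

\begin{question}
Is the automorphism group of every minimal $\Z^2$-SFT amenable?
\end{question}

\section{Definitions and conventions}

The natural numbers include $0$. We write $\Z_2$ for the $2$-adic integers. For $a \in \Z_2$, the binary digits are $a_0, a_1, \ldots$, and we set $a_{-1} = 0$. The valuation $v(a)$ is the position of the first nonzero digit, with $v(0) = \infty$.

A continuous shift-commuting map between subshifts is given by a local rule of finite radius. In particular, if two points agree outside a slab, then their images agree outside a thicker slab.

For a commutative ring $D$, let $\EL_m(D)$ be the group generated by the elementary matrices $I + fE_{ij}$, where $f \in D$ and $i \neq j$. The commutator of $I + fE_{ij}$ and $I + f'E_{jl}$ is $I + ff'E_{il}$ for distinct $i,j,l$. Hence this group is finitely generated if $m \geq 3$ and $D$ is a finitely generated ring.

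We write $s = (s_1, \ldots, s_r)$ for a tuple of variables and use multi-index notation. The $i$th unit vector is $\epsilon_i$, and $[s^n]f$ is the coefficient of $s^n$ in $f$.

The following data is fixed until Section~\ref{sec:Linear}. Let $F$ be a finite field, and let $k \geq 1$ and $q \geq r \geq 1$. Let $t_1, \ldots, t_q \in F[s]$ be pairwise non-associate irreducible polynomials with nonzero constant terms, such that $t_i = 1 + s_i$ for $i \leq r$. Put
\[ D = F[t_1^{\pm 1}, \ldots, t_q^{\pm 1}], \qquad \text{so that} \quad F[s] \subset D \subset F[[s]]. \]
Let $m = k+2$, and choose generators $g_0 = I, g_1, \ldots, g_{\ell-1}$ of $\EL_m(D)$, indexed by $\Z/\ell\Z$.

\section{The tiles}

In this section we define a set of Wang tiles that compares the valuations of the two coordinates. We need to know exactly what the exceptional tilings look like, so we give a direct construction.

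For nonzero $a \in \Z_2$ define the \emph{label} $\lambda(a)$, and for any $a \in \Z_2$ and $j \in \N$ define the \emph{counter} $\kappa_j(a)$, by
\[ \lambda(a) = (a_0,\; a_{v(a)+1},\; v(a) \bmod \ell), \qquad \kappa_j(a) = a_{j-1} + 2a_j + 4a_{j+1} \in \Z/8\Z. \]

\begin{definition}
Let $a, b \in \Z_2$ be nonzero, and put $i = v(a)$, $j = v(b)$. The tile $\tau(a,b)$ consists of the \emph{type} $\delta = \max(-2, \min(2, i-j))$ and the edge colors
\[ \begin{array}{llll}
\text{east:} & (\lambda(b), a_0, \kappa_j(a)), & \text{west:} & (\lambda(b), 1-a_0, \kappa_j(a-1)), \\
\text{north:} & (\lambda(a), b_0, \kappa_i(b)), & \text{south:} & (\lambda(a), 1-b_0, \kappa_i(b-1)).
\end{array} \]
There are finitely many such tiles. A \emph{tiling} assigns one of them to each site of $\Z^2$, so that the colors of adjacent edges match.
\end{definition}

A \emph{line} is a row or a column. In a tiling, each line has a constant label. We call the line \emph{odd} or \emph{even} according to the first component of the label, and refer to the second component as its \emph{bit}. The middle components of the colors force odd and even columns to alternate, and likewise for rows.

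Reading a tile from west to east, the counter of its row behaves as follows.
\begin{itemize}
\item On an odd row, $\delta \geq 0$ and the counter increases by $2$.
\item On an even row, it is unchanged if $\delta = -2$, and increases by $1$ otherwise.
\item The new value is odd if $\delta = -1$, is $4$ if $\delta = 1$, and is $0$ if $\delta = 2$. If $\delta = 0$, it is $2 + 4p$, where $p$ is the bit of the column.
\end{itemize}
In particular, the west and east counters determine the type. The same statements hold for columns, with $-\delta$ in place of $\delta$.

\begin{lemma}
\label{lem:Structure}
For every tiling $\omega$ there is a unique $\pi(\omega) = (a,b) \in \Z_2^2$ with the following property. If $a + x \neq 0$, then column $x$ has label $\lambda(a+x)$, and for all $y$ the counter north of $(x,y)$ is $\kappa_{v(a+x)}(b+y)$; the symmetric statement holds for rows. The map $\pi$ is continuous, and $\pi(\sigma^u \omega) = \pi(\omega) + u$.
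\end{lemma}

\begin{proof}
By induction on $n$, we determine $(a,b)$ modulo $2^{n+2}$ so that the property holds for the columns with $v(a+x) \leq n$ and the rows with $v(b+y) \leq n$. We call these valuations the \emph{levels} of the lines.

The positions of the odd lines determine $(a,b)$ modulo $2$. Along an odd row, the counter increases by $4$ from one odd column to the next, and it equals $2+4p$ after an odd column with bit $p$. So the bits of the odd columns alternate, and they equal $(a+x)_1$ for a unique choice of $a$ modulo $4$. The counter of each odd row is then $2(a+x) = \kappa_0(a+x)$. Together with the symmetric argument, this proves the case $n = 0$.

Assume the claim for $n$, and consider a column of level $n+1$. The row counters show that it meets rows of level $n$ in type $1$, and rows of lower level in type $2$. Hence the third component of its label is $n+1$. Also, its counter is unchanged at rows of level less than $n$, and increases by $1$ to an odd value at rows of level $n$. Between two consecutive rows of level $n$ there is exactly one row of higher level, so the counter must increase by $1$ to an even value there. The same holds for the rows of level $n+1$.

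Where a row and a column of level $n+1$ meet, both counters increase to even values. This gives $\delta \geq 0$ and $\delta \leq 0$, so $\delta = 0$. Along a row of level $n+1$, the counter increases by $4$ between consecutive columns of level $n+1$. So the bits of these columns alternate, and they equal $(a+x)_{n+2}$ for a unique choice of $a$ modulo $2^{n+3}$. The row counter agrees with $\kappa_{n+1}(a+x)$ at these columns and has the same increments, so it agrees everywhere. By symmetry, the induction is complete.

Finally, the argument recovers $a$ modulo $2^{n+2}$ from the labels of any $2^{n+1}$ consecutive columns, and similarly for $b$. This gives continuity, and equivariance follows from uniqueness.
\end{proof}

A tiling has at most one column and at most one row of level $\infty$. We call these lines \emph{infinite} and the others \emph{finite}. At a site on a finite line, the type is the level of the column minus the level of the row, truncated to $[-2,2]$. Consequently the counter of an infinite line can change only where it meets another infinite line.

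A tiling is \emph{regular} if it has no infinite lines. For each $a, b \in \Z_2 \setminus \Z$ there is exactly one tiling over $(a,b)$, namely $(x,y) \mapsto \tau(a+x,b+y)$, and these are all the regular tilings.

\begin{lemma}
\label{lem:Approx}
Let $\omega$ be a tiling, let $W \subset \Z^2$ be a finite rectangle meeting all its infinite lines, and let $L \in \N$. There is a regular tiling $\omega'$ that agrees with $\omega$ on $W$, such that:
\begin{itemize}
\item finite lines of $\omega$ meeting $W$ have the same level in $\omega'$;
\item infinite lines of $\omega$ have level at least $L$ in $\omega'$;
\item if two infinite lines meet in type $\pm 2$, then their levels in $\omega'$ differ by at least $L$.
\end{itemize}
Moreover, if $b \notin \Z$, then every even label and every counter value occur together on the infinite column of some tiling over $(0,b)$. The same holds for rows.
\end{lemma}

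\begin{proof}
Suppose first that there is exactly one infinite line. By symmetry and translation, assume that $\pi(\omega) = (0,b)$ and $(0,0) \in W$. Choose $\alpha \notin \Z$ with very large valuation $i$, such that $\lambda(\alpha)$ is the label of the infinite column. Choose $\beta \notin \Z$ congruent to $b$ modulo $2^{i-1}$, such that $\kappa_i(\beta)$ is the counter of that column. For large $i$, the tiling over $(\alpha,\beta)$ is as required. These choices are possible for any even label and any counter value, so letting $i \to \infty$ also proves the last claim.

Suppose now that $\pi(\omega) = (0,0)$. The tile at the origin is $\tau(\alpha,\beta)$ for some even $\alpha, \beta$. We change $\alpha$ and $\beta$ without changing the tile.

If the type is $-1$, $0$ or $1$, multiply both by a large power of $2^\ell$. If the type is $2$, then the tile is determined by $\lambda(\alpha)$, $\lambda(\beta)$ and $\kappa_{v(\alpha)}(\beta)$. When $v(\alpha) - v(\beta) \geq 3$, these involve disjoint sets of digits. So we can reproduce them with $v(\beta)$ and $v(\alpha) - v(\beta)$ as large as we like. Type $-2$ is symmetric. By changing remote digits, we may also assume $\alpha, \beta \notin \Z$.

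Consider the tiling over $(\alpha,\beta)$. Since $\alpha$ and $\beta$ are close to $0$, the lines meeting $W$ other than the axes have the same levels, labels and counters as in $\omega$. The axes have the same labels as in $\omega$, and the same counters next to the origin. In both tilings, their counters change nowhere else in $W$. So the tilings agree on $W$.
\end{proof}

\section{Storing power series}

Let $M$ be the set of $k \times m$ matrices over $F$, and let $V$ be the space of $F$-linear maps $D \to M$. We identify $w \in V$ with the configuration $z \mapsto w(t^z)$ in $M^{\Z^q}$. The ideal of relations among $t_1, \ldots, t_q$ is finitely generated, so $V$ is a $\Z^q$-SFT.

The ring $D$ acts on $V$ by $(fw)(f') = w(ff')$. Multiplication by $t^z$ is the shift by $z$, so every element of $D$ acts by a local rule. Viewing $w$ as a matrix of linear functionals, we can multiply it by matrices over $D$ on either side. These operations are also local.

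For a $k \times m$ matrix $c$ over $F[[s]]$ and $n \in \N^r$, define $T_n(c) \in V$ by
\[ T_n(c)(f) = [s^n](fc). \]
The map $T_n$ commutes with left and right multiplication by matrices over $D$. Its value depends only on $c$ modulo $(s_1^{n_1+1}, \ldots, s_r^{n_r+1})$.

\begin{example}
Let $r = q = 1$, which is the case needed for Theorem~\ref{thm:Three}. Then $V$ is the full shift $M^\Z$, and $s$ acts as the difference operator $(sw)_z = w_{z+1} - w_z$. If $c = \sum_j c_j s^j$, then $T_n(c)$ is the periodic sequence $z \mapsto \sum_{j \leq n} \binom{z}{j} c_{n-j}$. Taking differences turns $T_n(c)$ into $T_{n-1}(c)$, and $T_0(c)$ is the constant sequence $c_0$.
\end{example}

In the next definition, the sets $S_i$ will stand for infinite lines.

\begin{definition}
Let $S_1, \ldots, S_r$ be finite sets. A family $(w_n)$ in $V$, indexed by $\prod_i (\N \sqcup S_i)$, is \emph{coherent} if $s_i w_n = w_{n - \epsilon_i}$ whenever $n_i$ is a positive integer, and $s_i w_n = 0$ whenever $n_i = 0$.
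\end{definition}

\begin{lemma}
\label{lem:Coherent}
The coherent families indexed by $\N^r$ are exactly the families $(T_n(c))_n$, and $c$ is determined by the family.
\end{lemma}

\begin{proof}
These families are clearly coherent. Given a coherent family, the only candidate is $c = \sum_n w_n(1) s^n$. Both $w_n$ and $T_n(c)$ vanish on the ideal $(s_1^{n_1+1}, \ldots, s_r^{n_r+1})$ of $D$. They also agree on the monomials $s^j$ with $j \leq n$. These monomials span $D$ modulo the ideal, because each $t_i$ has nonzero constant term.
\end{proof}

We next show that arbitrary data on the extra indices can be imitated by widely separated finite levels.

\begin{lemma}
\label{lem:Interpolation}
Let $(w_n)$ be a coherent family, $N \in \N$, and $E \subset D$ a finite-dimensional subspace. There is $K \geq 1$ with the following property. Let $\nu_i : \N \sqcup S_i \to \N$ be the identity on $\N$, and suppose that its values on $S_i$ are at least $N+K$ and pairwise differ by at least $K$. Write $\nu(n) = (\nu_i(n_i))_i$. Then there is $c$ such that
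\[ T_{\nu(n)}(c)|E = w_n|E \]
for every index $n$ whose integer coordinates are at most $N$.
\end{lemma}

\begin{proof}
For $I \subset \{1, \ldots, r\}$, let $H_I$ be the space of formal $F$-linear combinations of monomials $s^e$ with exponents bounded below, where $e_i < 0$ for $i \in I$ and $e_i \geq 0$ for $i \notin I$. This is an $F[[s]]$-module: we multiply as usual, and then delete the monomials with $e_i \geq 0$ for some $i \in I$. Write $H = H_{\{1,\ldots,r\}}$.

The \emph{shape} $\eta$ of an index $n$ is obtained by replacing its integer coordinates by $*$. Let $I(\eta)$ be the set of these coordinates, and put
\[ h_n = \prod_{i \in I(\eta)} s_i^{-n_i-1} \in H_{I(\eta)}. \]
The annihilator of $h_n$ in $D$ is generated by the $s_i^{n_i+1}$ with $i \in I(\eta)$. Indeed, this holds in $F[s]$, and each element of $D$ is a polynomial times a unit. So $f h_n \mapsto w_n(f)$ is well defined on $Dh_n$. For a fixed shape, the modules $Dh_n$ form a directed family, and coherence says that these maps are compatible. They therefore define a linear map $\Psi_\eta$ from the union of the $Dh_n$ to $M$.

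Let $U_\eta = \sum_n E h_n$, where $n$ ranges over the indices of shape $\eta$ with integer coordinates at most $N$. This is a finite set. Choose $K$ so that every nonzero element of every $U_\eta$ contains a monomial with all exponents less than $K$.

Given $\nu$, define $\rho_\eta : H_{I(\eta)} \to H$ by multiplying by $\prod_{i \notin I(\eta)} s_i^{-\nu_i(\eta_i)-1}$ and deleting the monomials that have a nonnegative exponent. This is a module homomorphism, and it takes $h_n$ to $h_{\nu(n)}$. We claim that the sum of these maps, $\rho : \bigoplus_\eta U_\eta \to H$, is injective.

Put $\mu(\eta)_i = N$ for $i \in I(\eta)$, and $\mu(\eta)_i = \nu_i(\eta_i)$ otherwise. The map $\mu$ is injective. The monomials $h_j$, $j \in \N^r$, are a basis of $H$, and $\rho_\eta(U_\eta)$ involves only those with $j \leq \mu(\eta)$ coordinatewise. Let $(u_\eta)$ be nonzero, and choose $\eta$ with $u_\eta \neq 0$ and $\mu(\eta)$ maximal. By the choice of $K$, the element $\rho_\eta(u_\eta)$ contains some $h_j$ with $j_i > \mu(\eta)_i - K$ for all $i \notin I(\eta)$.

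Suppose that $h_j$ also occurs in $\rho_{\eta'}(u_{\eta'})$. For $i \notin I(\eta)$ we get $\mu(\eta')_i > \mu(\eta)_i - K$, and so $\mu(\eta')_i \geq \mu(\eta)_i$ by the separation assumption. For $i \in I(\eta)$ we have $\mu(\eta')_i \geq N = \mu(\eta)_i$. By maximality, $\eta' = \eta$. So $h_j$ is not cancelled, which proves the claim.

Hence there is a linear map $\Psi : H \to M$ with $\Psi \rho_\eta = \Psi_\eta$ on each $U_\eta$. Put $c = \sum_{j \in \N^r} \Psi(h_j) s^j$. Then $\Psi(f h_j) = [s^j](fc)$ for all $f \in D$. For $f \in E$ and $n$ as in the statement, this gives $T_{\nu(n)}(c)(f) = \Psi(f h_{\nu(n)}) = w_n(f)$.
\end{proof}

\section{The subshift}

Each site of $\Z^2$ has two \emph{ports}, one belonging to its row and one to its column. Let $P$ be the set of ports. We use $r$ tilings $\omega_1, \ldots, \omega_r$, one for each variable. The first also controls the right multiplications: write $\gamma(x) = g_j$, where $j$ is the third component of the label of column $x$ in $\omega_1$.

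\begin{definition}
\label{def:X}
A point of $X$ consists of tilings $\omega_1, \ldots, \omega_r$ and a function $w : P^r \to V$ satisfying the rules below. In the first three rules, fix $i$ and all arguments of $w$ but the $i$th. Write $R(x,y)$ and $C(x,y)$ for the values at the row and column ports of $(x,y)$, and $\delta$ for the type of $\omega_i$ at $(x,y)$.
\begin{enumerate}
\item $C(x,y+1) = C(x,y)$. Also $R(x+1,y) = R(x,y)\gamma(x)$ if $i = 1$, and $R(x+1,y) = R(x,y)$ if $i > 1$.
\item At each site, $C = R$ if $\delta = 0$, $s_i C = R$ if $\delta = 1$, and $C = s_i R$ if $\delta = -1$.
\item $s_i R = 0$ on the odd rows of $\omega_i$.
\item If for every $i$ the port $p_i$ belongs to an odd line of $\omega_i$, then the matrix $w(p_1, \ldots, p_r)(t^z)$ has rank $k$ for all $z \in \Z^q$.
\end{enumerate}
\end{definition}

We see a point as a configuration on $(\Z^2)^r \times \Z^q$. Its symbol at $(u_1, \ldots, u_r, z)$ lists the tiles $\omega_i(u_i)$ and the $2^r$ matrices $w(p_1, \ldots, p_r)(t^z)$, where $p_i$ is a port of $u_i$. All the conditions are local, so $X$ is a $\Z^{2r+q}$-SFT. Applying Lemma~\ref{lem:Structure} to each tiling gives a continuous map $\pi : X \to \Z_2^{2r}$. A point is \emph{regular} if all its tilings are.

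Given the tilings, define $G : \Z \to \EL_m(D)$ by $G(0) = I$ and $G(x+1) = G(x)\gamma(x)$. Let $S_i$ be the set of infinite lines of $\omega_i$, with one exception: if two infinite lines meet in type $0$ or $1$ we omit the row, and if they meet in type $-1$ we omit the column. The \emph{index} of a finite line is its level, and the index of a line in $S_i$ is the line itself.

\begin{lemma}
\label{lem:Points}
The points of $X$ with given tilings correspond bijectively to the coherent families $(w_n)$ indexed by $\prod_i(\N \sqcup S_i)$ such that $w_0(1)$ has rank $k$. The correspondence is
\[ w(p_1, \ldots, p_r) = w_n G(x), \]
where $n_i$ is the index of the line of $p_i$, and $x$ is the first coordinate of $p_1$. The values on omitted lines are given by rule 2.
\end{lemma}

\begin{proof}
Rule 1 says that $w(p)G(x)^{-1}$ depends only on the lines of the ports. Every row of level $j$ meets every column of level $j$ in type $0$, and every column of level $j+1$ in type $1$. So on finite lines, rules 2 and 3 say exactly that the value depends only on the level, and that the family is coherent.

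Finite and infinite lines meet in type $\pm 2$, which imposes nothing. The remaining instances of rule 2 define the value on an omitted line as $1$ or $s_i$ times the value on the other infinite line. Since these operations commute, they impose no further conditions.

Finally, $w_0$ is annihilated by every $s_i$. So $(w_0 G(x))(t^z)$ is $w_0(1)$ times the constant term of $t^z G(x)$, which is an invertible matrix. Hence rule 4 is the stated rank condition.
\end{proof}

Let $\Omega$ be the set of $k \times m$ matrices over $F[[s]]$ whose constant term has rank $k$. By Lemma~\ref{lem:Coherent}, each $\xi \in X$ determines $c(\xi) \in \Omega$ with $w_n = T_n(c(\xi))$ for $n \in \N^r$. This matrix depends continuously on $\xi$. The regular points are parametrized by the pairs $(\pi(\xi), c(\xi)) \in (\Z_2 \setminus \Z)^{2r} \times \Omega$.

The shift by the first unit vector of $\Z^{2r}$ replaces $c$ by $c\gamma(0)$. The other unit vectors of $\Z^{2r}$ leave $c$ unchanged, and $z \in \Z^q$ replaces it by $t^z c$.

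\section{Minimality}

\begin{lemma}
\label{lem:Dense}
Regular points are dense in $X$.
\end{lemma}

\begin{proof}
Let $\xi \in X$ have tilings $\omega_i$ and family $(w_n)$. Consider a finite window $W_1 \times \cdots \times W_r \times Z$, where each $W_i$ is a rectangle that contains the origin and meets the infinite lines of $\omega_i$. Let $N$ bound the levels of the finite lines meeting the rectangles. Choose a finite-dimensional $E \ni 1$ containing all products of an entry of $G(x)$, an element $t^z$, and a squarefree monomial, where $x$ is a column of $W_1$ and $z \in Z$. Then the pattern in the window is computed from the tiles and the restrictions $w_n|E$, over the indices $n$ with integer coordinates at most $N$.

Take $K$ from Lemma~\ref{lem:Interpolation}, and apply Lemma~\ref{lem:Approx} with $L = N+K$ to get regular tilings $\omega_i'$. Let $\nu_i$ send each line of $S_i$ to its level in $\omega_i'$, and let $c$ be given by Lemma~\ref{lem:Interpolation}. Its constant term is $w_0(1)$, so $c \in \Omega$.

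The regular point with tilings $\omega_i'$ and matrix $c$ has the same tiles as $\xi$ in the window, and hence the same values $G(x)$ there. It has the same data on the lines that are not omitted, by the choice of $c$. On omitted lines, the data of both points is obtained by the same instances of rule 2. So the points agree in the window.
\end{proof}

We now show that the right multiplications reach everything. Let
\[ B = \{(a,u) \in \Z_2 \times (\Z/\ell\Z)^\Z \;|\; u_x = v(a+x) \bmod \ell \text{ whenever } a + x \neq 0\}, \]
with the homeomorphism $\sigma(a,u) = (a+1, \sigma u)$. This system is minimal. Indeed, the points with $a \notin \Z$ are dense, and each is the only point over its $a$. Every orbit closure projects onto $\Z_2$, so it contains all of them.

\begin{lemma}
\label{lem:Twist}
For every finite quotient $Q$ of $\EL_m(D)$, the homeomorphism $((a,u),h) \mapsto (\sigma(a,u), h g_{u_0})$ of $B \times Q$ is minimal.
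\end{lemma}

\begin{proof}
Let $Y$ be a minimal subset. It projects onto $B$. Its translates under left multiplication by $Q$ are minimal, so they form a finite partition of $B \times Q$ into closed sets. Hence $Y$ is clopen, and its fiber $Y_\theta \subset Q$ is a locally constant function of $\theta \in B$. By invariance, $Y_{\sigma(a,u)} = Y_{(a,u)} g_{u_0}$.

Let $\theta_j$ be the point with $a = 0$ and $u_0 = j$. These points differ only in $u_0$. By uniform continuity, for large $n$ neither $Y_{\sigma^{-n}\theta_j}$ nor $Y_{\sigma^n \theta_j}$ depends on $j$. Moving forward from time $-n$ shows that $Y_{\theta_j}$ is independent of $j$. Moving backward from time $n$ shows the same for $Y_{\sigma\theta_j}$. Therefore $Y_{\theta_0} g_j = Y_{\theta_0} g_0 = Y_{\theta_0}$ for all $j$, and so $Y_{\theta_0} = Q$. Thus $Y$ meets each of its translates, and is the whole space.
\end{proof}

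\begin{theorem}
\label{thm:Minimal}
The subshift $X$ is free, and the subgroup $\Z^{2r}$ acts minimally on it.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Dense}, it is enough to show that the $\Z^{2r}$-orbit of any $\xi \in X$ contains a point agreeing with a given regular point $\xi'$ on a given finite window. For large $N$, every point $\xi''$ with
\[ \pi(\xi'') \equiv \pi(\xi') \pmod{2^{N+2}}, \qquad c(\xi'') \equiv c(\xi') \pmod{J} \]
does so, where $J = (s_1^{N+1}, \ldots, s_r^{N+1})$.

The ring $F[[s]]/J$ is a finite local quotient of $D$. Since $m > k$, elementary column operations over this ring reduce any matrix with constant term of rank $k$ to $(I \mid 0)$, one row at a time. So $\EL_m(D)$ acts transitively on $\Omega$ modulo $J$, through a finite quotient $Q$.

The first coordinate of $\pi(\xi)$ and the column labels of the first tiling form a point of $B$. By Lemma~\ref{lem:Twist}, a shift along the first axis achieves the congruences for $c$ and for the first coordinate of $\pi$. Shifts along the other $2r-1$ axes then adjust the other coordinates of $\pi$, without changing $c$.

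If $(u,z) \in \Z^{2r} \times \Z^q$ fixes a point, then applying $\pi$ gives $u = 0$. Then $t^z c = c$ with $c \neq 0$, so $t^z = 1$, and $z = 0$ by unique factorization.
\end{proof}

\section{The automorphism group}

For $A \in \GL_k(D)$, define $L_A$ by keeping the tilings and replacing $w$ by $Aw$. This is a local rule. By Lemma~\ref{lem:Points} it preserves $X$, and $c(L_A\xi) = Ac(\xi)$. The map $A \mapsto L_A$ is a homomorphism to $\Aut(X)$.

\begin{theorem}
\label{thm:Aut}
The map $(u,A) \mapsto \sigma^u L_A$ is an isomorphism from $\Z^{2r} \times \GL_k(D)$ onto $\Aut(X)$. The shift by $z \in \Z^q$ is $L_{t^z I}$.
\end{theorem}

\begin{proof}
The last sentence is immediate. The homomorphism is injective, since $u$ is recovered from the action on $\pi$, and $A$ from the action on a point with matrix $c_* = (I \mid 0)$. Let $\phi \in \Aut(X)$.

\textbf{The action on the tilings.} The function $\pi\phi - \pi$ is continuous and shift-invariant. By minimality, it is a constant $\alpha \in \Z_2^{2r}$. We show that each coordinate of $\alpha$ is an integer. Consider the coordinate describing the columns of $\omega_i$; the argument for rows is the same. By a slab we mean a set on which the corresponding coordinate of $\Z^{2r+q}$ is bounded.

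If this coordinate of $\pi(\xi)$ is not an integer, then no other point agrees with $\xi$ outside a slab. To see this, note that the part outside the slab determines $\pi(\xi)$ and the tilings other than $\omega_i$. It also determines $\omega_i$, by Lemma~\ref{lem:Structure}, since all columns are finite and an infinite row has constant label and counter. Finally, every row of $\omega_i$ and a column of every level can be seen outside the slab, so the coherent family is determined.

On the other hand, there are two distinct points that agree outside a slab and have this coordinate equal to $0$. By Lemmas~\ref{lem:Approx} and~\ref{lem:Points}, we may take points that differ only in the counter of an infinite column. Their images are distinct and agree outside a slab, so this coordinate of $\alpha$ is an integer.

After composing with a shift, we may assume $\alpha = 0$. Then $\phi$ preserves the tilings of regular points. By density, it preserves the tilings of all points.

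\textbf{The action on the matrix.} Fix regular tilings $\omega_2, \ldots, \omega_r$ and $b \notin \Z$. For $c \in \Omega$ and $j \in \Z/\ell\Z$, define a point $\xi_{c,j}$ as follows. Its first tiling lies over $(0,b)$, and has label $(0,0,j)$ and counter $0$ on the infinite column. Its family is $w_n = T_n(c)$ for $n \in \N^r$, and $w_n = 0$ otherwise. Write $x$ for the first coordinate of $\Z^{2r+q}$. Then $\xi_{c,j}$ agrees with $\xi_{c,0}$ on $\{x < 0\}$, and with $\xi_{cg_j,0}$ on $\{x > 0\}$.

For a point with this value of $\pi$, any half-space $\{x < x_0\}$ determines its matrix, and any half-space $\{x > x_0\}$ determines its matrix times $\gamma(0)$. Put $\Phi(c) = c(\phi\,\xi_{c,0})$. Comparing images on the left gives $c(\phi\,\xi_{c,j}) = \Phi(c)$. Comparing them on the right gives $c(\phi\,\xi_{c,j}) g_j = \Phi(cg_j)$. It follows that
\[ \Phi(cg) = \Phi(c)g \qquad \text{for all } c \in \Omega, \; g \in \EL_m(D). \]

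For $i > k$, right multiplication by $I + E_{i1}$ fixes $c_*$. So it fixes $\Phi(c_*)$, which means that column $i$ of $\Phi(c_*)$ is zero. Hence $\Phi(c_*) = Ac_*$ for some $A \in \GL_k(F[[s]])$. The set of $\xi$ satisfying
\[ c(\phi\,\xi) = Ac(\xi) \]
is therefore nonempty. It is closed, and it is $\Z^{2r}$-invariant because $\phi$ preserves the tilings. By Theorem~\ref{thm:Minimal}, it is all of $X$.

\textbf{The entries of $A$.} Let $\varrho$ be a radius for $\phi$. Keep $b \notin \Z$ fixed, and let $N$ bound $v(x)$ for $0 < |x| \leq \varrho$ and $v(b+y)$ for $|y| \leq \varrho$. For $n \in \N^r$ with all $n_i > N$, choose regular tilings over $(a^{(i)}, b)$ with $v(a^{(i)}) = n_i$. In the $i$th tiling, column $0$ has level $n_i$, and all other lines within distance $\varrho$ of the origin have level at most $N$.

For these tilings, the pattern of radius $\varrho$ at the origin is determined by the matrices
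\[ [s^{n'}](fc), \qquad f \in E, \quad n' \in \prod_i \big(\{0, \ldots, N\} \cup \{n_i\}\big). \]
Here $E \subset D$ is a finite-dimensional subspace. It can be chosen independently of $n$, because only finitely many values $G(x)$ with $|x| \leq \varrho$ are possible. The symbol of the image at the origin includes $[s^n](Ac)$.

Take $c = c_* + hE_{\beta m}$ with $h \in F[[s]]$ and $\beta \leq k$, and compare it with $c_*$. Let $f_*$ be any entry in column $\beta$ of $A$. We find that the linear functional $h \mapsto [s^n](f_* h)$ vanishes whenever all the functionals $h \mapsto [s^{n'}](fh)$ above vanish. So it lies in their span: there are $f_{n'} \in E$ with
\[ [s^n](f_* h) = \sum_{n'} [s^{n'}](f_{n'} h) \qquad \text{for all } h. \]
Substitute $h = s^{n-j}$, where $0 \leq j_i < n_i - N$. Only the term $n' = n$ survives, and we get $[s^j]f_* = [s^j]f_n$. Letting all $n_i$ tend to infinity, we see that $f_*$ is a limit of elements of the finite set $E$. Hence $f_* \in D$.

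The same argument for $\phi^{-1}$ shows that $A^{-1}$ has entries in $D$. Thus $A \in \GL_k(D)$. The maps $\phi$ and $L_A$ agree on regular points, and therefore everywhere.
\end{proof}

\section{Linear groups}
\label{sec:Linear}

\begin{proof}[Proof of Theorem~\ref{thm:Three}]
Apply Theorems~\ref{thm:Minimal} and~\ref{thm:Aut} with $r = q = 1$ and $t = 1+s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kazhdan}]
Take $k = 3$ in Theorem~\ref{thm:Three}, and let $D = F[t,t^{-1}]$. For $d > 3$, extend the configurations constantly in the new directions. This preserves minimality, finite type and the automorphism group.

The group $\GL_3(D)$ contains $\SL_2(F[t])$, which has nonabelian free subgroups, see \cite[Section II.1.6]{Se80}. By considering determinants, we see that $\SL_3(D)$ embeds with finite index in $\GL_3(D)/\langle tI \rangle$. Since $D$ is Euclidean, $\SL_3(D) = \EL_3(D)$. Ershov and Jaikin-Zapirain \cite{ErJa10} proved that $\EL_n(R)$ has property (T) for every finitely generated unital ring $R$ and every $n \geq 3$. A group with a finite-index subgroup having property (T) has it as well.
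\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Linear}]
Let $p$ be the characteristic. The entries of the generators of $\Gamma$ lie in a finitely generated field. After adjoining a variable if necessary, this is a finite extension of $\mathbb{F}_p(s_1, \ldots, s_r)$ for some $r \geq 1$. Restriction of scalars embeds $\Gamma$ in $\GL_k(\mathbb{F}_p(s))$ for some $k$. If $f$ is a common denominator for the generators and their inverses, then $\Gamma \leq \GL_k(\mathbb{F}_p[s,1/f])$.

Choose a finite extension $F$ of $\mathbb{F}_p$ and a point of $F^r$ at which $f$ does not vanish. After translating the variables, we may assume that this point is the origin. Let $t_1, \ldots, t_q$ be the polynomials $1+s_i$, followed by the other irreducible factors of $f$ up to associates. Then $\Gamma \leq \GL_k(D)$, and Theorems~\ref{thm:Minimal} and~\ref{thm:Aut} apply with $d = 2r+q$.
\end{proof}

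\end{document}
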